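# Counting Answers to Conjunctive Queries Between #W[2] and #A[2]

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the parameterized complexity of counting the answers to conjunctive queries from a fixed class of bounded arity. Dell, Roth, and Wellnitz (ICALP 2019) determined this complexity when the dominating star size is bounded or the linked matching number is unbounded. For all other classes they proved #W[2]-hardness and left the exact complexity open.

We classify these remaining classes. Each is equivalent, under parameterized Turing reductions, to counting the words of length $k$ in a language. Depending on which trees occur as minors of the queries, the language is given by a *regular expression of concatenation depth $d$*, a *nondeterministic automaton*, or a *context-free grammar*. The bottom of this chain is #W[2]. Its top is hard for $\#\mathrm W_{\mathsf{func}}[2]$ and reduces to #W[P]. In particular, every class of bounded linked matching number is #W[P]-easy, which proves the Turing-reduction form of a conjecture of Dell, Roth, and Wellnitz. The proof rests on three decomposition theorems for queries that exclude a linked matching, a tree, or a tree of bounded height.

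## 1 Introduction

A conjunctive query is a formula
$$x_1\dots x_k\;\exists y_1\dots\exists y_\ell:\ a_1\wedge\dots\wedge a_m$$
whose conjuncts are relational atoms. Its *answers* in a database are the assignments to the free variables $x_i$ that extend to a satisfying assignment of all variables. An answer may have many extensions but is counted only once, and this is what makes projections expensive for counting.

Queries are usually much smaller than databases, so we take the size of the query as the parameter. For a class $\Delta$ of queries, $\#\mathsf{Hom}(\Delta)$ is the problem of counting the answers to a given query from $\Delta$ in a given database. We determine this problem, up to parameterized Turing reductions, for every recursively enumerable class of bounded arity.

### 1.1 Context and Previous Work

Grohe [18] classified the queries without free variables, and Dalmau and Jonsson [8] those without quantified variables. For general queries, Durand and Mengel [11] and Chen and Mengel [4] showed that $\#\mathsf{Hom}(\Delta)$ is polynomial-time computable, W[1]-equivalent, or #W[1]-hard.

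Dell, Roth, and Wellnitz [9] split the last case using two parameters. If the *dominating star size* is bounded, the problem is #W[1]-easy, and otherwise it is #W[2]-hard. If the *linked matching number* is unbounded, it is #A[2]-equivalent. This leaves the classes with unbounded dominating star size and bounded linked matching number, about which they asked two questions.

1. Is there a #W[2]-hard class that is equivalent to neither #W[2] nor #A[2]?
2. Can a class of bounded linked matching number be #A[2]-equivalent?

They expected the answer yes to the first question, witnessed by a $\#\mathrm W_{\mathsf{func}}[2]$-equivalent class. They expected the answer no to the second, conjecturing that such classes admit a #W[P] algorithm. Later work treats approximation [1, 15], unions of queries [16], and the Weisfeiler–Leman dimension [17]. To our knowledge, none of it narrows this gap.

The closest precedent for the form of our result is due to Chen and Müller [6], who build on Blumensath and Courcelle [3]. They arrange *Boolean* queries, under very weak reductions, in a chain represented by forests of bounded height, paths, trees, and all graphs. Every level of their chain but the last is polynomial-time computable. A similar chain appears here among intractable counting problems.

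### 1.2 Our contributions

A *tree query* is a rooted tree whose leaves are the free variables and whose other vertices are quantified. We write $\mathsf{Trees}$ for the class of all tree queries, $\mathsf{Stars}_d$ for those of height at most $d$, and $\mathsf{Combs}$ for those whose quantified variables form a path. A class $\Delta$ *contains* one of these classes if each member of the latter is a minor of some query in $\Delta$ (Definition 8).

In the following three problems, the input is a description of a language and a number $k$, which is the parameter. The task is to count the words of length $k$ in the language. The alphabet is part of the input.

- $\#\mathsf{RE}_d$: the language is given by a regular expression built from letters by unions and concatenations of any number of operands, with at most $d$ nested concatenations. There is no Kleene star and no empty word.
- $\#\mathsf{NFA}$: the language is given by a nondeterministic finite automaton.
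- $\#\mathsf{CFG}$: the language is given by a context-free grammar.

We write $\le$ and $\equiv$ for reducibility and equivalence under parameterized Turing reductions.

**Theorem 1.** *Let $\Delta$ be a recursively enumerable class of minimal conjunctive queries of bounded arity, with unbounded dominating star size and bounded linked matching number.*

1. *If $\Delta$ contains $\mathsf{Trees}$, then $\#\mathsf{Hom}(\Delta)\equiv\#\mathsf{CFG}$.*
2. *If $\Delta$ contains $\mathsf{Combs}$ but not $\mathsf{Trees}$, then $\#\mathsf{Hom}(\Delta)\equiv\#\mathsf{NFA}$.*
3. *Otherwise there is a largest $d\ge1$ such that $\Delta$ contains $\mathsf{Stars}_d$, and $\#\mathsf{Hom}(\Delta)\equiv\#\mathsf{RE}_d$.*

Together with [4, 9], this gives matching upper and lower bounds for every class (Theorem 21). We also locate the new cases among the established complexity classes.

**Theorem 2.** *We have*
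$$\#\mathsf{RE}_1\le\#\mathsf{RE}_2\le\dots\le\#\mathsf{NFA}\le\#\mathsf{CFG}.$$
*The problem $\#\mathsf{RE}_1$ is #W[2]-equivalent, and $\#\mathsf{RE}_d$ is $\#\mathrm W[2d]$-easy. The problem $\#\mathsf{CFG}$ is $\#\mathrm W_{\mathsf{func}}[2]$-hard and #W[P]-easy.*

For example, consider the tuples of vertices that can be matched to a walk:
$$\kappa_k:=x_1\dots x_k\;\exists y_1\dots\exists y_k:\ \bigwedge_{i\le k}Ex_iy_i\ \wedge\ \bigwedge_{i<k}Ey_iy_{i+1}.$$
Counting them is #W[2]-hard by [9]. By Theorem 1 it is equivalent to $\#\mathsf{NFA}$. Replacing the walk by a complete binary tree gives $\#\mathsf{CFG}$, and replacing it by a single vertex gives #W[2].

The two questions above now have the following answers.

**Corollary 3.** *Let $\Delta$ be a recursively enumerable class of minimal conjunctive queries of bounded arity and bounded linked matching number.*

1. *The problem $\#\mathsf{Hom}(\Delta)$ is #W[P]-easy. Hence it is not #A[2]-equivalent, unless all of #A[2] is #W[P]-easy.*
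2. *If $\Delta$ contains $\mathsf{Trees}$, then $\#\mathsf{Hom}(\Delta)$ is #W[2]-hard. It is not #W[2]-equivalent, unless all of $\#\mathrm W_{\mathsf{func}}[2]$ is #W[2]-easy.*

Both collapses are considered unlikely in [9]. We do not prove that the problems in Theorem 2 are pairwise inequivalent; any separation among them would imply $\mathrm{FP}\ne\#\mathrm P$. We also do not decide whether some class is exactly $\#\mathrm W_{\mathsf{func}}[2]$-equivalent (see Section 7).

### 1.3 Techniques and Overview

The lower bounds in Theorem 1 follow from the minor reduction of [9]. Our work lies in the matching upper bounds.

**Skeletons.** A *skeleton* is a tree decomposition of a subset of the quantified variables such that every remaining component has few neighbors, free or quantified. These components may have large treewidth, but an oracle for W[1] can tabulate them. In Section 3 we reduce a query with a skeleton of bounded width to tree queries of the same shape. Section 4 relates tree queries to languages and complexity classes. The use of automata to describe answer sets also appears in [1].

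**Minor theory.** In Section 5 we construct skeletons from excluded minors. Skeletons are modeled on the decompositions focused on a set of roots due to Hodor, La, Micek, and Rambaud [19] and Jansen and Swennenhuis [21]. The corresponding grid theorem goes back to Marx, Seymour, and Wollan [22].

These results do not apply directly. One free variable adjacent to a whole grid creates many roots but no counting hardness, so our minors must be attached to *distinct* free variables. The colorful minors of [23] allow several kinds of roots, but their bounds depend on the number of kinds, which is unbounded here. We therefore prove the three theorems we need, adapting the following known arguments:

- the tangle and separator arguments of Robertson and Seymour [24];
- Diestel's proof [10] of the excluded forest theorem [2], along the lines of its rooted version in [19];
- packing and covering arguments of the kind used for $\mathcal F$-rich models in [20].

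Section 6 extends the classification to linear combinations of queries.

## 2 Preliminaries

**Queries and graphs.** A query is a pair $(\mathcal H,X)$, where $\mathcal H$ is the relational structure formed by its atoms and $X$ is the set of free variables. The set of quantified variables is $Y$. The *Gaifman graph* $H$ joins two variables if they share an atom, and all graph notions for a query refer to $H$. Connected sets are nonempty.

A query is *minimal* if every endomorphism of $\mathcal H$ that permutes $X$ is an automorphism. From any query one can compute a minimal one with the same number of answers in every database [5, 9]. All classes have bounded arity, and membership of the input query in the class is a promise.

For $U\subseteq Y$, let $N(U)$ be the set of neighbors of $U$ in $Y\setminus U$, and let $\chi(U)$ be the set of neighbors of $U$ in $X$. Since $|U\cup N(U)|$ is a coverage function of $U$, we have
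$$|N(U\cap U')|+|N(U\cup U')|\le|N(U)|+|N(U')|.\tag{1}$$

The *dominating star size* $\mathsf{dss}$ is the maximum of $|\chi(C)|$ over the components $C$ of $H[Y]$. The *contract* is obtained from $H[X]$ by turning each of these sets $\chi(C)$ into a clique. A set $A\subseteq Y$ is *node-well-linked* if any two disjoint subsets of $A$ of equal size $s$ are joined by $s$ disjoint paths in $H[Y]$. The *linked matching number* $\mathsf{lmn}$ is the largest size of a matching between $X$ and $Y$ whose endpoints in $Y$ are node-well-linked.

**Color-prescribed counting.** A *graphical query* is a graph with a distinguished set of free vertices. For a class $\Gamma$ of graphical queries, an instance of $\#\mathsf{cpHom}(\Gamma)$ consists of a member of $\Gamma$, a domain $D_v$ for each vertex $v$, and a relation $R_{uv}\subseteq D_u\times D_v$ for each edge $uv$. The task is to count the assignments to the free vertices that extend to an assignment satisfying all relations.

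This is the color-prescribed problem of [9]. It is also a problem of the form $\#\mathsf{Hom}$, with one relation symbol for each vertex and each edge.

**Parameterized counting complexity.** A problem is *$\mathrm C$-easy* if it reduces to a problem in $\mathrm C$, and *$\mathrm C$-hard* if all of $\mathrm C$ reduces to it. It is *$\mathrm C$-equivalent* if both hold. We use the following published results.

**Theorem 4** ([4], [9, Sections 4 and 6.4]). *Let $\Delta$ be a recursively enumerable class of minimal queries of bounded arity.*

1. *If the queries and their contracts have bounded treewidth, then $\#\mathsf{Hom}(\Delta)$ is polynomial-time computable.*
2. *If only the contracts have bounded treewidth, it is W[1]-equivalent.*
3. *If the contracts have unbounded treewidth and $\mathsf{dss}$ is bounded, it is #W[1]-equivalent.*
4. *If $\mathsf{dss}$ is unbounded, it is #W[2]-hard. So is $\#\mathsf{cpHom}(\mathsf{Stars}_1)$.*
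5. *If $\mathsf{lmn}$ is unbounded, it is #A[2]-equivalent.*

Minors of graphical queries arise by deleting vertices and edges and by contracting edges. A contracted edge becomes a free vertex exactly if it had a free endpoint.

**Fact 5** ([9, Sections 3.1, 3.2, 6.2, 6.4]). *Let $\Delta$ be as in Theorem 4. If each member of $\Gamma$ is a minor of $(H,X)$ for some $(\mathcal H,X)\in\Delta$, then $\#\mathsf{cpHom}(\Gamma)\le\#\mathsf{Hom}(\Delta)$. This also holds when queries and databases are simple graphs.*

**Fact 6** ([13, 14]). *Deciding whether a conjunctive query is satisfiable in a database is in W[1], and W[1] reduces to #W[2]. Counting the satisfying assignments of Hamming weight $k$ is in #W[P] for Boolean circuits. For $t\ge2$, it is in $\#\mathrm W[t]$ for formulas with $t$ alternating layers of conjunctions and disjunctions over literals, with a conjunction on top.*

The class $\#\mathrm W_{\mathsf{func}}[2]$ is the counting version of $\mathrm W_{\mathsf{func}}[2]$ [14, Section 8.8]. It consists of the problems that reduce parsimoniously, for some fixed $u$, to the following one. The input is a structure, with relations given as lists and functions given as tables, and a formula $\forall y_1\dots\forall y_u\,\psi(\vec x,\vec y)$ with $\psi$ quantifier-free. The task is to count the satisfying tuples $\vec x$, and the parameter is the length of the formula.

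## 3 Tree queries and skeletons

### 3.1 Reducing from Tree Queries

**Definition 7.** A *tree query* is a graphical query whose graph is a rooted tree with at least two vertices and whose free vertices are exactly those without children. Its *height* is the largest number of edges on a root-to-leaf path.

The classes from the introduction satisfy $\mathsf{Stars}_1\subseteq\mathsf{Combs}\subseteq\mathsf{Trees}=\bigcup_d\mathsf{Stars}_d$.

**Definition 8.** A *model* of a tree query $Q$ in $(\mathcal H,X)$ assigns disjoint connected subsets of $Y$ to the quantified vertices of $Q$, and distinct elements of $X$ to its leaves. Adjacent vertices of $Q$ must receive adjacent objects. A class $\Delta$ *contains* a class $\Gamma$ of tree queries if every member of $\Gamma$ has a model in some member of $\Delta$.

A model exhibits $Q$ as a minor, so Fact 5 applies whenever $\Delta$ contains $\Gamma$.

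A *rainbow model* of a tree $T$ consists of disjoint connected sets $M_t\subseteq Y$ for $t\in V(T)$, adjacent along the edges of $T$, together with distinct free variables $x_t\in\chi(M_t)$.

**Observation 9.** *A rainbow model of the tree underlying a tree query $Q$ yields a model of $Q$. A rainbow model of the $m$-vertex path yields a model of every member of $\mathsf{Combs}$ with at most $m$ vertices.*

*Proof.* For the first claim, map each leaf $\ell$ to $x_\ell$ and merge $M_\ell$ into the set of its parent. For the second, go along the quantified path of the comb. Give a vertex with $a$ leaves the union of the next $\max\{a,1\}$ sets. ∎

### 3.2 Reducing to Tree Queries

**Definition 10.** A *skeleton* of *width* at most $w$ for $(\mathcal H,X)$ is a rooted forest $F$ with bags $B_t\subseteq Y$ of size at most $w$. With $Z=\bigcup_tB_t$, it must satisfy the following.

- **(S1)** For each $z\in Z$, the nodes whose bags contain $z$ form a connected subgraph of $F$. Each edge of $H[Z]$ lies in a bag.
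- **(S2)** Each component $D$ of $H[Y\setminus Z]$ has $|\chi(D)|\le w$, and $N(D)$ is empty or lies in a bag.

We call the components in (S2) *leftover*. The *depth* of the skeleton is the largest number of nodes on a root-to-leaf path of $F$. It is a *path skeleton* if $F$ is a path or empty.

One free variable may occur all over a skeleton, whereas a leaf of a tree query occurs only once. We deal with this by copying variables and letting the tree query *accept* all assignments whose copies disagree. These can be subtracted afterwards.

**Lemma 11.** *Let $\Delta$ be a class of bounded arity whose members have skeletons of width at most a constant $w$. Then $\#\mathsf{Hom}(\Delta)\le\#\mathsf{cpHom}(\Gamma)$ for $\Gamma=\mathsf{Trees}$. If the skeletons are path skeletons, we may take $\Gamma=\mathsf{Combs}$. If they have depth at most a constant $d\ge1$, we may take $\Gamma=\mathsf{Stars}_d$.*

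*Proof.* Let the database have universe $U$ of size $n\ge1$. We find a skeleton of the promised kind by exhaustive search. As $\Gamma\supseteq\mathsf{Stars}_1$, Theorem 4 and Fact 6 give us access to an oracle for W[1].

*Removing the leftover components.* Let $D$ be a leftover component. All atoms meeting $D$ have their variables in $D\cup N(D)\cup\chi(D)$. There are at most $n^{2w}$ assignments to $N(D)\cup\chi(D)$. For each of them, ask the oracle whether it extends to $D$ so that these atoms hold. Replace the atoms by one constraint that lists the successful assignments. This does not change the answers.

We now have constraints of bounded arity over $X\cup Z$. The quantified variables of each constraint lie in a common bag, unless there are none. For the new constraints this is (S2). For the original atoms it holds because every clique of $H[Z]$ lies in a bag. Assign each constraint with quantified variables to a node whose bag contains them.

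Add to $F$ a one-node tree $t_0$ with an empty bag, and assign all other constraints to $t_0$. Finally, add some constraints that are always true: one with empty scope at every node, and one with scope $\{x\}$ at $t_0$ for each $x\in X$.

*From conjunctions to disjunctions.* For a tree $K$ of $F$, let $S_K\subseteq U^X$ be the set of assignments that extend to the bags of $K$ so as to satisfy the constraints assigned to $K$. Different trees share no quantified variable, so the set of answers is $\bigcap_KS_K$. By inclusion and exclusion,
$$\Bigl|\bigcap_KS_K\Bigr|=\sum_{J\ne\emptyset}(-1)^{|J|+1}\Bigl|\bigcup_{K\in J}S_K\Bigr|,$$
where $J$ ranges over sets of trees of $F$. Fix such a set $J$. We compute the size of its union with one oracle call.

*The tree query.* Identify all roots of $F$ into a single root. For each constraint $C$, attach a new leaf $\ell_C$ to the node to which $C$ is assigned. Every old node receives a leaf, so the result is a tree query $Q$ whose free vertices are the $\ell_C$. In each of the three cases, $Q\in\Gamma$.

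Let $X_C$ be the set of free variables of $C$, and give $\ell_C$ the domain $U^{X_C}$. Call an assignment to the leaves *consistent* if it consists of the restrictions of a single $a\in U^X$. Since the sets $X_C$ cover $X$, the consistent assignments correspond bijectively to $U^X$.

Each value of a quantified vertex of $Q$ carries a *mode*, and adjacent quantified vertices must have the same mode. There are two kinds of modes.

- Each $K\in J$ is a mode. In it, a node $t$ of $K$ takes a value in $U^{B_t}$, where the root of $Q$ is regarded as the root of $K$. Every other quantified vertex has a single dummy value. Adjacent nodes of $K$ must agree on their common variables. If $C$ is assigned to a node $t$ of $K$, then the edge $t\ell_C$ requires the two values to satisfy $C$.
- Each tuple $(C,C',x,u,u')$ with $C\ne C'$, $x\in X_C\cap X_{C'}$, and distinct $u,u'\in U$ is a mode. In it, every quantified vertex has a single dummy value. The edge to $\ell_C$ requires the value of $\ell_C$ to map $x$ to $u$. The edge to $\ell_{C'}$ requires the value of $\ell_{C'}$ to map $x$ to $u'$.

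There are no other requirements. The instance has size $f(|\mathcal H|)\,n^{O(1)}$ for a computable $f$.

The quantified vertices of $Q$ are connected, so they all use the same mode. Modes of the second kind accept exactly the inconsistent assignments. By (S1), mode $K$ accepts the consistent assignment given by $a$ exactly if $a\in S_K$. The oracle therefore returns
$$\Bigl|\bigcup_{K\in J}S_K\Bigr|+\prod_Cn^{|X_C|}-n^{|X|},$$
and we subtract the known terms. ∎

## 4 The complexity of tree queries

### 4.1 Counting Words

**Lemma 12.** *For every $d\ge1$,*
$$\#\mathsf{cpHom}(\mathsf{Stars}_d)\equiv\#\mathsf{RE}_d,\qquad\#\mathsf{cpHom}(\mathsf{Combs})\equiv\#\mathsf{NFA},\qquad\#\mathsf{cpHom}(\mathsf{Trees})\equiv\#\mathsf{CFG}.$$

*Proof.* *From queries to languages.* Order the children of each vertex, and read an assignment to the leaves as a word of length $|X|$. For a leaf $\ell$ and $u\in D_\ell$, let $E(\ell,u)$ be the letter $u$. For a vertex $t$ with children $s_1,\dots,s_r$ and $v\in D_t$, put
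$$E(t,v)=\Bigl(\bigcup_{u:\,(v,u)\in R_{ts_1}}E(s_1,u)\Bigr)\cdots\Bigl(\bigcup_{u:\,(v,u)\in R_{ts_r}}E(s_r,u)\Bigr).$$
The answers are the words in the union of the $E(\mathrm{root},v)$. Read as productions, these equations form a grammar of polynomial size. If the height is at most $d$, they unfold into an expression of concatenation depth at most $d$, whose size is polynomial for fixed $d$.

For a comb with quantified path $y_1,\dots,y_p$, list the leaves along the path and use an automaton. Its states record a value of some $y_i$ and the number of leaves of $y_i$ read so far. It reads only letters compatible with that value. It then moves, without reading, to a compatible value of $y_{i+1}$.

*From languages to queries.* We may assume $k\ge2$. Given an automaton, use the comb $\kappa_k$. Each $y_i$ ranges over transitions, where $y_1$ must leave an initial state and $y_k$ must enter an accepting state. The edges state that consecutive transitions fit together and that $x_i$ is the letter of $y_i$.

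Given a grammar, bring it into Chomsky normal form. The parse trees of words of length $k$ then have at most $4^k$ shapes. Given an expression, consider parse trees with the unions suppressed. These are ordered trees with $k$ leaves and height at most $d$, so again the number of shapes depends only on $k$.

The words with a parse tree of a fixed shape $\tau$ are the answers of an instance with tree query $\tau$. Its leaves range over letters. Its other vertices range over productions, or over occurrences of concatenations, with the right number of children. The root is restricted to values with which a derivation can begin. The edge to the $i$-th child states that the child can be substituted for the $i$-th symbol or factor.

By inclusion and exclusion, it suffices to count the words in intersections of these answer sets. Such an intersection is defined by the query obtained from several shapes by identifying their $i$-th leaves for each $i$. This query has a skeleton of width 2, with one bag for each quantified vertex, containing that vertex and its parent. In the case of expressions, the depth is at most $d$. Now apply Lemma 11. ∎

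### 4.2 Upper and Lower Bounds

The bound $2d$ below arises in the same way as in the inclusion $\mathrm W^*[t]\subseteq\mathrm W[2t-2]$ of Chen, Flum, and Grohe [7].

**Lemma 13.** *The problem $\#\mathsf{cpHom}(\mathsf{Stars}_d)$ is $\#\mathrm W[2d]$-easy, and $\#\mathsf{cpHom}(\mathsf{Trees})$ is #W[P]-easy.*

*Proof.* Take a Boolean variable $p_{\ell,u}$ for each leaf $\ell$ and each $u\in D_\ell$. For a quantified vertex $t$ and $v\in D_t$, define
$$\mathsf{fail}(t,v)=\bigvee_{\ell\text{ leaf child of }t}\ \bigvee_{u:\,(v,u)\notin R_{t\ell}}p_{\ell,u}\ \ \vee\bigvee_{s\text{ quantified child of }t}\ \bigwedge_{u:\,(v,u)\in R_{ts}}\mathsf{fail}(s,u).$$
Consider the assignments of weight $|X|$ that satisfy
$$\bigwedge_{\ell}\bigvee_{u\in D_\ell}p_{\ell,u}\ \wedge\bigwedge_{v\in D_{\mathrm{root}}}\mathsf{fail}(\mathrm{root},v).$$
The first part forces exactly one value to be chosen at each leaf. By induction, $\mathsf{fail}(t,v)$ then holds exactly if the value $v$ cannot be extended to the subtree at $t$. So we are counting the non-answers, and we subtract their number from $\prod_\ell|D_\ell|$.

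The displayed condition is a circuit of polynomial size. For height at most a fixed $d$, it unfolds into a formula of polynomial size with $2d$ layers. Apply Fact 6. ∎

**Lemma 14.** *The problem $\#\mathsf{cpHom}(\mathsf{Trees})$ is $\#\mathrm W_{\mathsf{func}}[2]$-hard.*

*Proof.* By complementation, it suffices to count the tuples $\vec x$ satisfying $\exists y_1\dots\exists y_u\,\neg\psi$, for a fixed $u$.

Let $V$ consist of the universe, the two truth values, a symbol $\bot$, and all prefixes of tuples listed in a relation or function table. This set has polynomial size. Define a binary operation that appends an element to a prefix, and returns $\bot$ if the result is not such a prefix. A symbol of any arity can be evaluated by repeated appending, followed by a unary lookup. Thus $\neg\psi$ becomes an expression tree over $V$ whose operations have at most two arguments and whose size depends only on $\psi$.

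Introduce a quantified variable $z_t$ for each node $t$ of this tree. Add an atom stating that $z_t$ is the result of the operation at $t$, or the value of the variable or constant at $t$. Add unary atoms requiring the root to be true and all $x_i,y_j$ to lie in the original universe. The answers of this query are the desired tuples.

The query has arity at most 3. It has a skeleton on the expression tree in which the bag of $t$ consists of $y_1,\dots,y_u$, $z_t$, and the variables of the children of $t$. The width is at most $u+3$, so Lemma 11 applies. ∎

*Proof of Theorem 2.* The chain follows from the usual conversions of expressions to automata and of automata to grammars. The other claims follow from Lemmas 12–14 and Theorem 4(4). ∎

## 5 The complexity of conjunctive queries

We now construct the skeletons that Lemma 11 requires. Throughout this section, $(\mathcal H,X)$ is a query and $G=H[Y]$.

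### 5.1 Query Classes That Are #CFG-equivalent

We first show that a query of small linked matching number has separators that either split a given set evenly or cut its bulk off from most free variables.

**Lemma 15.** *Let $m>\mathsf{lmn}(\mathcal H,X)$ and $W\subseteq Y$. There is a set $S\subseteq Y$ with $|S|\le2m$ such that every component $C$ of $G-S$ satisfies $|C\cap W|\le|W|/2$ or $|\chi(C)|<m$.*

*Proof.* We may assume that for every $S$ with $|S|\le2m$, some component $\beta(S)$ of $G-S$ contains more than half of $W$. This component is unique. Any two such components intersect, and $S\subseteq S'$ implies $\beta(S')\subseteq\beta(S)$.

Call a set $A\subseteq Y$ with $|A|\le m$ *anchored* if $\beta(S)$ meets $A$ whenever $|S|<|A|$. The empty set is anchored.

Anchored sets are node-well-linked. Otherwise, by Menger's theorem, some disjoint $A_1,A_2\subseteq A$ of equal size are separated by a set $S_0$ with $|S_0|<|A_1|$. The connected set $\beta(S_0)$ misses one of them, say $A_1$. Then $S=S_0\cup(A\setminus A_1)$ is smaller than $A$ and $\beta(S)$ misses $A$, a contradiction.

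Take a largest matching $M$ between $X$ and $Y$ whose set $A$ of endpoints in $Y$ is anchored, and let $r=|A|$. Then $r\le\mathsf{lmn}(\mathcal H,X)<m$. Consider the sets $S$ with $|S|\le r$ and $\beta(S)\cap A=\emptyset$; the set $A$ is one of them. Choose such an $S$ for which $C=\beta(S)$ is smallest.

We claim that $A\cup\{v\}$ is anchored for every $v\in C$. Suppose instead that $|S'|\le r$ and that $C'=\beta(S')$ misses $A\cup\{v\}$. The set $C\cup C'$ is connected and has at most $2r$ neighbors, so it equals $\beta(N(C\cup C'))$. It misses the anchored set $A$, and hence $|N(C\cup C')|\ge r$. By (1), the set $S''=N(C\cap C')$ has size at most $r$.

Since $S''\subseteq S\cup S'$, the component $\beta(S'')$ contains $\beta(S\cup S')$, which is a nonempty subset of $C\cap C'$. As $\beta(S'')$ is connected and avoids $N(C\cap C')$, we get
$$\beta(S'')\subseteq C\cap C'\subseteq C\setminus\{v\}.$$
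This contradicts the choice of $S$ and proves the claim.

By the claim, a free neighbor of $C$ not covered by $M$ would allow us to enlarge $M$. So $|\chi(C)|\le r<m$. Every other component of $G-S$ contains less than half of $W$. ∎

**Theorem 16.** *Every query has a skeleton of width at most $6\cdot\mathsf{lmn}(\mathcal H,X)+9$.*

*Proof.* Let $m=\mathsf{lmn}(\mathcal H,X)+1$. We recursively process connected sets $D\subseteq Y$ with
$$|\chi(D)|\ge m\quad\text{and}\quad|N(D)|\le4m+2.$$
We start with the components of $G$ that have at least $m$ free neighbors. The other components of $G$ are left over.

To process $D$, apply Lemma 15 to $W=N(D)$ to obtain $S$, and pick any $v\in D$. Create a node with the bag
$$B=N(D)\cup(S\cap D)\cup\{v\},$$
which has size at most $6m+3$. Every component $D'$ of $G[D\setminus B]$ has $N(D')\subseteq B$. If $|\chi(D')|<m$, then $D'$ is left over.

Otherwise $D'$ lies in a component $C$ of $G-S$ with $|\chi(C)|\ge m$, so $|C\cap W|\le2m+1$. We have $N(D')\subseteq(C\cap W)\cup S\cup\{v\}$, and hence $|N(D')|\le4m+2$. We process $D'$ as a child of the new node. The recursion ends because $v\notin D'$.

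Property (S2) holds by construction. For (S1), say that the node of $D$ *introduces* the vertices in $B\cap D$. Each vertex of $Z$ is introduced exactly once, and every other bag containing it inherits it from the parent bag. This gives connectivity.

Let $uv$ be an edge of $H[Z]$. Choose the names so that the node $t$ introducing $u$ is not a proper ancestor of the node introducing $v$, and let $D$ be the set processed at $t$. Then $v$ is introduced at $t$ or lies in $N(D)$. In both cases $u,v\in B_t$. ∎

By Lemmas 11 and 12, every class of bounded linked matching number therefore reduces to $\#\mathsf{CFG}$.

### 5.2 Query Classes That Are #NFA-equivalent

Fix $m\ge1$. Call $P\subseteq Y$ *light* if there is $E\subseteq P$ with $|E|\le m$ and $|\chi(P\setminus E)|\le m$. Singletons are light, and so are subsets of light sets. A set $C\subseteq Y$ is *reachable* if there is a chain
$$Y=C_0\supseteq C_1\supseteq\dots\supseteq C_p=C$$
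in which every $|N(C_i)|\le m$ and every difference $C_{i-1}\setminus C_i$ is light.

**Lemma 17.** *If $\emptyset$ is reachable, then the query has a path skeleton of width at most $3m$.*

*Proof.* The sets $P_i=C_{i-1}\setminus C_i$ partition $Y$. Let $E_i\subseteq P_i$ witness that $P_i$ is light, and take the bags
$$B_i=N(C_{i-1})\cup N(C_i)\cup E_i.$$
A vertex $v\in P_i$ lies in $N(C_j)$ exactly if $j\ge i$ and $v$ has a neighbor in $C_j$. So if $v$ lies in any bag, then the bags containing it form an interval that starts at $B_i$.

Consider an edge $uv$ with $u\in P_i$, $v\in P_j$, and $i\le j$. If $i<j$, then $u\in N(C_{j-1})\subseteq B_j$. Hence, whether or not $i<j$, each endpoint that belongs to $Z$ lies in $B_j$. This proves (S1).

The same observation shows that an edge with both ends outside $Z$ lies within one part. So each leftover component $D$ lies in some $P_j\setminus E_j$, and $|\chi(D)|\le m$. It has no neighbor in a later part, so $N(D)\subseteq B_j$. ∎

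**Lemma 18.** *Let $C$ be reachable and $C\subseteq C'$. If $|N(C'')|\ge|N(C')|$ for all $C''$ with $C\subseteq C''\subseteq C'$, then $C'$ is reachable.*

*Proof.* Replace each set $C_i$ in a chain for $C$ by $C_i\cup C'$. The differences can only shrink. Since $C\subseteq C_i\cap C'\subseteq C'$, inequality (1) gives $|N(C_i\cup C')|\le|N(C_i)|\le m$. ∎

**Theorem 19.** *Let $T$ be a tree with $m$ vertices. A query without a rainbow model of $T$ has a path skeleton of width at most $3m$.*

*Proof.* By Lemma 17, it suffices to assume that $\emptyset$ is not reachable and to find a rainbow model of $T$. Order the vertices $t_1,\dots,t_m$ of $T$ so that every prefix is connected. Call $C$ *$j$-minimal* if it is inclusion-minimal among the reachable sets with $|N(C)|\le j$.

We show by induction on $j=0,\dots,m$ that there are a $j$-minimal set $C$ and disjoint connected sets $M_1,\dots,M_j\subseteq Y\setminus C$ such that:

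- $M_a$ and $M_b$ are adjacent whenever $t_at_b$ is an edge of $T$;
- each $M_a$ contains a vertex of $N(C)$.

It follows that $|N(C)|=j$ and that each $M_a$ contains exactly one vertex of $N(C)$. For $j=0$, a suitable set exists because $Y$ is reachable and $N(Y)=\emptyset$.

*Adding a vertex.* Let $j<m$. If $j=0$, pick any $v\in C$. Otherwise let $t_a$ be the earlier neighbor of $t_{j+1}$, and pick $v\in C$ adjacent to the vertex of $M_a\cap N(C)$. Put $M_{j+1}=\{v\}$ and $C^-=C\setminus\{v\}$.

We have $N(C^-)\subseteq N(C)\cup\{v\}$, so $C^-$ is reachable. As $C$ is $j$-minimal, $N(C^-)=N(C)\cup\{v\}$. Choose a $(j+1)$-minimal set $C^*\subseteq C^-$.

Every $C''$ with $C^*\subseteq C''\subseteq C^-$ has $|N(C'')|\ge j+1$. Indeed, a set in this range with the fewest neighbors is reachable by Lemma 18, and it is a proper subset of the $j$-minimal set $C$.

Let $G'$ be the subgraph of $G$ induced by $(C^-\cup N(C^-))\setminus C^*$. Suppose that $S$ separates $N(C^-)$ from $N(C^*)$ in $G'$. Let $C''$ consist of $C^*$ and all components of $G'-S$ that meet $N(C^*)$. Then $C^*\subseteq C''\subseteq C^-$ and $N(C'')\subseteq S$, so $|S|\ge j+1$.

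By Menger's theorem, $G'$ has $j+1$ disjoint paths from $N(C^-)$ to $N(C^*)$. One starts in each $M_a$, and its other vertices lie in $C^-\setminus C^*$. Adding each path to the set in which it starts completes the induction step, with $C^*$ in place of $C$.

*Reaching the free variables.* Now let $j=m$. Consider the directed graph on $C\cup N(C)\cup X$ that has both orientations of each edge of $G[C\cup N(C)]$, and arcs from the vertices of $C\cup N(C)$ to their free neighbors. The free variables are sinks.

Suppose it has $m$ disjoint paths from $N(C)$ to $X$. Adding each path, without its last vertex, to the set $M_a$ in which it starts gives a rainbow model of $T$.

Otherwise, by Menger's theorem, there are $S\subseteq C\cup N(C)$ and $X'\subseteq X$ with $|S|+|X'|<m$ whose union meets all such paths. Let $R$ be the union of the components of $G[C\cup N(C)]-S$ that meet $N(C)$. Then $\chi(R)\subseteq X'$.

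Put $C'=C\setminus(R\cup S)$. Then $N(C')\subseteq S$, and $C\setminus C'$ is light, as witnessed by $S\cap C$. So $C'$ is a reachable subset of $C$ with fewer than $m$ neighbors. It differs from $C$ because $|N(C)|=m$. This contradicts the $m$-minimality of $C$. ∎

### 5.3 Query Classes That Are #RE$_d$-equivalent

**Theorem 20.** *Let $d\ge1$, and let $Q_1\in\mathsf{Combs}$ and $Q_2\in\mathsf{Stars}_{d+1}$ have at most $m$ vertices each. Suppose that a query has a skeleton of width at most $w$ and has no model of $Q_1$ and no model of $Q_2$. Then it has a skeleton of depth at most $d$ and width at most $d\,m^mw+m$.*

*Proof.* Let $q=\max\{m,w+1\}$. Call a connected set $U\subseteq Y$ *$1$-rich* if $|\chi(U)|\ge q$. Call it *$(j+1)$-rich* if it contains disjoint connected sets $U_0,U_1,\dots,U_{m+1}$ such that each $U_i$ with $i\ge1$ is $j$-rich and adjacent to $U_0$. Every $j$-rich set is $1$-rich, and connected supersets of $j$-rich sets are $j$-rich.

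**Claim A.** *Let $U$ be $j$-rich, $u\in U$, and $X_0\subseteq X$. Every $Q\in\mathsf{Stars}_j$ with at most $m-|X_0|$ leaves has a model within $U\cup(X\setminus X_0)$ in which the set of the root contains $u$.*

For $j=1$, map the root to $U$ and choose the leaves in $\chi(U)\setminus X_0$.

For the step from $j$ to $j+1$, take a shortest path in $G[U]$ from $u$ to $U_0\cup\dots\cup U_{m+1}$. The set of the root consists of this path, $U_0$, and the set $U_i$ in which the path ends. At least $m$ of the sets $U_i$ with $i\ge1$ remain, so each child of the root can be given its own.

Treat the children in turn, adding the free variables used so far to $X_0$. For a leaf, add its set $U_i$ to the set of the root and choose an unused element of $\chi(U_i)$. For a quantified child, apply the induction hypothesis to its subtree in $U_i$, at a vertex adjacent to $U_0$. This proves the claim.

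Since $Q_2$ has no model, no set is $(d+1)$-rich.

**Claim B.** *A connected set $U$ that contains $m^m$ disjoint $j$-rich sets is $(j+1)$-rich.*

Grow these sets into a partition of $U$ into $m^m$ connected sets, each of them $j$-rich. Contracting the parts gives a connected graph on $m^m$ vertices. Such a graph has a path on $m$ vertices or a vertex of degree at least $m+1$.

Suppose it has the path. Every part has at least $m$ free neighbors, so we can greedily choose distinct ones along the path. This gives a rainbow model, and by Observation 9 a model of $Q_1$, which is excluded. So there is a vertex of degree at least $m+1$, and it shows that $U$ is $(j+1)$-rich.

**Claim C.** *If a connected set $D$ is not $(j+1)$-rich, then some $S_D\subseteq D$ of size at most $m^mw$ meets all $j$-rich subsets of $D$.*

We use the given skeleton $F$. For a $j$-rich set $U$, let $F_U$ be the set of nodes whose bags meet $U$. It is nonempty, since $|\chi(U)|>w$ prevents $U$ from lying in a leftover component. It is connected, since consecutive vertices of $Z$ on a path in $G[U]$ are adjacent or are neighbors of the same leftover component, and so share a bag.

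If two $j$-rich sets $U,U'$ intersect, then so do $F_U$ and $F_{U'}$. This is clear if they share a vertex of $Z$. If they share a vertex of a leftover component $L$, then both meet $N(L)$, which lies in a bag.

By Claim B, the family of subtrees $F_U$ with $U\subseteq D$ therefore has no $m^m$ pairwise disjoint members. For subtrees of a forest, the packing and covering numbers are equal: repeatedly choose a deepest top node of a subtree not yet met. So fewer than $m^m$ nodes meet all these subtrees. Let $S_D$ be the union of their bags, intersected with $D$. This proves the claim.

We now build the new skeleton. We process pairs $(D,j)$ in which $j\ge1$ and $D$ is $1$-rich but not $(j+1)$-rich. We start with $(D,d)$ for each $1$-rich component $D$ of $G$, and leave the other components over.

For a pair $(D,j)$, create a node whose bag is the union of $S_D$ and the bag of its parent, if there is one. No component $D'$ of $G[D\setminus S_D]$ is $j$-rich. If $D'$ is $1$-rich, then $j\ge2$, and we process $(D',j-1)$ as a child. Otherwise $D'$ is left over.

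Inductively, $N(D')$ lies in the bag just created, and (S1) follows as in Theorem 16. The depth is at most $d$, the bags have size at most $d\,m^mw$, and leftover components have fewer than $q$ free neighbors. ∎

### 5.4 Full Statement of the Complexity Classification

**Theorem 21.** *Let $\Delta$ be a recursively enumerable class of minimal conjunctive queries of bounded arity. Exactly one row of the following table applies, and it gives the complexity of $\#\mathsf{Hom}(\Delta)$. In rows 4–6, $\mathsf{dss}$ is unbounded and $\mathsf{lmn}$ is bounded.*

| | Structure of $\Delta$ | Complexity |
|---|---|---|
| 1 | queries and contracts have bounded treewidth | polynomial time |
| 2 | only the contracts have bounded treewidth | W[1]-equivalent |
| 3 | contracts have unbounded treewidth, $\mathsf{dss}$ is bounded | #W[1]-equivalent |
| 4 | contains $\mathsf{Stars}_d$, but neither $\mathsf{Stars}_{d+1}$ nor $\mathsf{Combs}$, for some $d\ge1$ | equivalent to $\#\mathsf{RE}_d$; #W[2]-equivalent if $d=1$ |
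| 5 | contains $\mathsf{Combs}$, but not $\mathsf{Trees}$ | equivalent to $\#\mathsf{NFA}$ |
| 6 | contains $\mathsf{Trees}$ | equivalent to $\#\mathsf{CFG}$ |
| 7 | $\mathsf{lmn}$ is unbounded | #A[2]-equivalent |

*Proof.* Bounded treewidth of the contracts implies bounded $\mathsf{dss}$. Also $\mathsf{lmn}\le\max\{\mathsf{dss},1\}$, because a node-well-linked set lies in one component. So rows 1–3 cover exactly the classes of bounded $\mathsf{dss}$ and are disjoint from row 7. These four rows are given by Theorem 4.

Now let $\mathsf{dss}$ be unbounded and $\mathsf{lmn}$ bounded. Then $\Delta$ contains $\mathsf{Stars}_1$. If it does not contain $\mathsf{Combs}$, then it does not contain $\mathsf{Trees}=\bigcup_d\mathsf{Stars}_d$, so there is a largest $d$ for which it contains $\mathsf{Stars}_d$. Hence exactly one of rows 4–6 applies.

In each of these rows, the lower bound follows from Fact 5 and Lemma 12. For the upper bound, Lemmas 11 and 12 show that it suffices to find skeletons of bounded width and of the right shape.

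- In row 6, Theorem 16 provides them.
- In row 5, some tree query has no model in any member of $\Delta$. By Observation 9, its underlying tree has no rainbow model. Theorem 19 gives path skeletons.
- In row 4, some $Q_1\in\mathsf{Combs}$ and some $Q_2\in\mathsf{Stars}_{d+1}$ have no model in any member of $\Delta$. Theorems 16 and 20 give skeletons of depth at most $d$.

The statement for $d=1$ follows from Theorem 2. ∎

Rows 4–6 are Theorem 1. The first part of Corollary 3 follows from Theorem 16 and Lemmas 11 and 13. The second part follows from row 6, Theorem 2, and Theorem 4(4).

**Remark 22.** All new rows occur already for queries over simple graphs. A tree query whose root has at least two children is minimal: the image of an endomorphism that permutes the leaves is connected and contains every leaf, so it is the whole tree. Its linked matching number is at most 3, since any four vertices of a tree split into two pairs that are separated by one vertex.

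The complete $k$-ary trees of height $d$, for $k\ge2$, contain $\mathsf{Stars}_d$. They have no path with more than $2d$ edges, so they fall in row 4 with this value of $d$. The queries $\kappa_k$ fall in row 5, since every connected minor of a caterpillar is a caterpillar. The complete binary trees fall in row 6.

## 6 Linear combinations of conjunctive queries

A *quantum query* is a finite rational linear combination of minimal queries with pairwise different counting functions. Its *support* is the set of queries with nonzero coefficient. Its value on a database is the corresponding combination of the numbers of answers.

**Fact 23** (Complexity monotonicity; [5], [9, Sections 5.1 and 6.4]). *Given a quantum query, a database, and an oracle that evaluates the quantum query, one can count the answers to each query in the support in fixed-parameter tractable time.*

**Corollary 24.** *Let $\Delta$ be a recursively enumerable class of quantum queries of bounded arity, and let $\hat\Delta$ be the union of their supports. The complexity of evaluating the members of $\Delta$ is given by the row of Theorem 21 that applies to $\hat\Delta$, with fixed-parameter tractability in place of polynomial time.*

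*Proof.* Evaluating term by term reduces the problem to $\#\mathsf{Hom}(\hat\Delta)$. Conversely, given a member of $\hat\Delta$, enumerate $\Delta$ until it appears in a support, and apply Fact 23. ∎

Dell, Roth, and Wellnitz [9, Sections 5.2–5.4 and 6.4] translate existential and universal positive formulas, with inequalities and negated atoms on the free variables, into quantum queries. Corollary 24 therefore also closes the gap in their classification of these formulas.

## 7 Conclusions

Every recursively enumerable class of conjunctive queries of bounded arity now has matching upper and lower bounds. The possible complexities form the chain
$$\mathrm{FPT}\le\mathrm W[1]\le\#\mathrm W[1]\le\#\mathrm W[2]\equiv\#\mathsf{RE}_1\le\#\mathsf{RE}_2\le\dots\le\#\mathsf{NFA}\le\#\mathsf{CFG}\le\#\mathrm A[2].$$
What remains open concerns the problems in this chain.

> *Do any of the problems between #W[2] and $\#\mathsf{CFG}$ coincide?*

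A collapse would have consequences elsewhere. A word synchronizes a deterministic automaton exactly if it is rejected by the automaton on pairs of states that may start in any pair and accepts in pairs of distinct states. So if $\#\mathsf{NFA}$ were $\#\mathrm W[t]$-easy, then so would be the problem of finding a synchronizing word of length $k$. Fernau and Bruchertseifer [12] study that problem as a candidate for a separate complexity class above W[2].

> *Is $\#\mathrm W_{\mathsf{func}}[2]$ equivalent to a member of the chain?*

By Theorem 21, this is the same as asking whether a $\#\mathrm W_{\mathsf{func}}[2]$-equivalent class of queries exists, as conjectured in [9]. A reduction from $\#\mathsf{CFG}$ to $\#\mathrm W_{\mathsf{func}}[2]$ would prove that conjecture. Conversely, the conjecture implies that $\#\mathrm W_{\mathsf{func}}[2]$ is $\#\mathrm W[t]$-easy for some $t$, or that $\#\mathsf{NFA}$ is $\#\mathrm W_{\mathsf{func}}[2]$-easy.
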